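\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Qmu}{\ensuremath{\mathrm{Q}\mu}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Win}{\mathrm{Win}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lval}{\underline{val}}
\DeclareMathOperator{\uval}{\overline{val}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[A Short Correctness Proof for Quantitative Model Checking Games]
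{A Short Correctness Proof for the Model Checking Games of the
Quantitative $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Fischer, Gr\"adel and Kaiser that the model
checking games of the quantitative $\mu$-calculus are determined and
compute the values of formulae, on arbitrary quantitative transition
systems. Its known proof unfolds a game into a transfinite sequence of
games and combines approximately optimal strategies with shrinking
errors. We show that neither device is needed. One player restarts her
strategy against a single strict threshold, the other changes his
strategy at most once, and the Knaster--Tarski Theorem makes the two
bounds meet. The same argument shows that all quantitative parity games
are determined and that their values are definable in the logic.
\end{abstract}

\maketitle

\section{Introduction}

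A formula of the modal $\mu$-calculus holds at a state precisely when the
verifying player wins an associated parity game \cite{EJ91,Stirling96}.
Fischer, Gr\"adel and Kaiser \cite{FGK08,FGK10} carried this fact over to
a quantitative $\mu$-calculus \Qmu, in which formulae take values in
$[0,\infty]$ and transitions multiply these values by discount factors.
Their main theorem says that the model checking game of a formula is
determined and has the same value as the formula. The transition system
may be infinite and infinitely branching, and discounts may be smaller or
larger than one.

The difficulty is that optimal strategies need not exist in these games,
and good strategies may need infinite memory. The proof in \cite{FGK08}
first treats reachability and safety games. It then cuts a game at the
positions of least priority and unfolds it into a sequence of games
indexed by ordinals. Both players concatenate infinite families of
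approximately optimal strategies, with errors that shrink geometrically
and are rescaled by the discounts seen so far. One player must also count
down through the ordinals, which costs a further error at limit stages.
Finally, the unfolding is matched with the stages of the fixed-point
induction. Mio \cite{Mio12} adapted this method to the probabilistic
$\mu$-calculus.

In this paper we give a proof without ordinals and without error terms.
It rests on two observations. First, the statement ``the discount
accumulated so far, times the value of the current position, is
\emph{strictly} greater than $t$'' can be maintained for ever with one
and the same $t$. Second, the player who must avoid unfolding a fixed
point infinitely often needs no strategy built from its stages. The best
bounds that he can guarantee form a post-fixed point, by an argument with
a single change of strategy, and so they lie below the greatest fixed
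point. Together these observations give Proposition~\ref{prop:fix}, from
which the theorem follows by induction on the formula. The only external
result we use is the Knaster--Tarski Theorem. In particular, we assume
neither the classical model checking theorem nor any determinacy theorem.

Several ingredients come from earlier work. Cutting a game at its most
significant positions, and restarting a strategy whenever one of them is
passed, belong to the unfolding method
\cite{Graedel07,Santocanale02,FGK08}. Induction on formulae with free
variables is a familiar way to treat the classical games, see for instance
\cite{Venema}, and bounding an extremal fixed point by a pre- or
post-fixed point is the usual principle of fixed-point induction. Strict
inequalities appear, in the form of the way-below relation, in the
fixpoint games of Baldan, K\"onig, Mika-Michalski and Padoan \cite{BKMP19}
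and of K\"onig and Messing \cite{KM26}. Those are different, win-or-lose
games, whose players exchange lattice elements, and they are analysed
through ordinal approximants. Our contribution is to combine these ideas
so that the transfinite and the approximative parts of the proof both
disappear.

\section{Quantitative $\mu$-calculus}

We recall the logic of \cite{FGK08}. Values range over $[0,\infty]$,
functions into $[0,\infty]$ are ordered pointwise, and
$\sup\emptyset=0$, $\inf\emptyset=\infty$. All discounts lie in
$(0,\infty)$.\footnote{The grammar in \cite{FGK08} formally admits the
factor $0$, but the games there have positive discounts, and the theorem
needs this. With $0\cdot\infty=0$, the formula $\nu X.\,0\cdot X$ has
value $0$, although its only play has outcome $\infty$. If $0\cdot\psi$ is
wanted, it can be treated as an atom with value $0$.}

\begin{definition}
A \emph{quantitative transition system} $\K=(S,T,\delta_S,\{P_i\}_{i\in I})$
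is a directed graph $(S,T)$ with discounts $\delta_S:T\to(0,\infty)$ and
predicates $P_i:S\to[0,\infty]$. The formulae of \Qmu{} in negation
normal form are
\[
\phi::= a\mid X\mid \phi\lor\phi\mid\phi\land\phi\mid\Diamond\phi\mid
\Box\phi\mid d\cdot\phi\mid\mu X.\phi\mid\nu X.\phi ,
\]
where $d\in(0,\infty)$ and the \emph{atom} $a$ is $|P_i-c|$ or
$\lnot|P_i-c|$ for a real $c\ge0$.
\end{definition}

Formulae are assumed to be well-named: no variable has two binders, and
no variable is both free and bound. We write $\eta$ for either of $\mu$
and $\nu$.

\begin{definition}
Let $\eps$ assign a function $S\to[0,\infty]$ to every variable. The value
$\sem{\phi}_\eps:S\to[0,\infty]$ of $\phi$ in $\K$ is defined as follows.
The atom $|P_i-c|$ has value $|P_i(s)-c|$ at $s$, negation is the map
$x\mapsto1/x$ (exchanging $0$ and $\infty$), and $\sem{X}_\eps=\eps(X)$.
The connectives $\lor$, $\land$ and $d\cdot{}$ denote maximum, minimum and
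multiplication by $d$, and
\[
\sem{\Diamond\psi}_\eps(s)=\sup_{s'\in sT}\delta_S(s,s')\,\sem{\psi}_\eps(s'),
\qquad
\sem{\Box\psi}_\eps(s)=\inf_{s'\in sT}\frac{\sem{\psi}_\eps(s')}{\delta_S(s,s')}.
\]
Finally, $\sem{\mu X.\psi}_\eps$ and $\sem{\nu X.\psi}_\eps$ are the least
and the greatest fixed point of the monotone operator
$f\mapsto\sem{\psi}_{\eps[X\leftarrow f]}$.
\end{definition}

We use the Knaster--Tarski Theorem in the following form.

\begin{proposition}[\cite{Tarski55}]\label{prop:kt}
A monotone operator $F$ on a complete lattice has a least fixed point
$\mu F$ and a greatest fixed point $\nu F$. If $F(f)\le f$ then
$\mu F\le f$, and if $f\le F(f)$ then $f\le\nu F$.
\end{proposition}

\section{Quantitative Parity Games}

\begin{definition}
A \emph{quantitative parity game} $\G=(V,V_0,V_1,E,\delta,\lambda,\Omega)$
consists of a directed graph $(V,E)$, a partition of $V$ into positions
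$V_0$ of Player~0 and $V_1$ of Player~1, discounts
$\delta:E\to(0,\infty)$, a payoff $\lambda(v)\in[0,\infty]$ for each
terminal position $v$, and a priority function $\Omega:V\to\mathbb{N}$
with finite range.
\end{definition}

\head{Plays}
A \emph{history} is a finite path, and a \emph{play} is a path that is
infinite or ends in a terminal position. Let $\Delta(h)\in(0,\infty)$ be
the product of the discounts along the history $h$. A finite play $\pi$
ending in $v$ has \emph{outcome} $p(\pi)=\Delta(\pi)\lambda(v)$. An
infinite play has outcome $\infty$ if the least priority occurring
infinitely often is even, and $0$ otherwise. If a history $h$ is continued
by a play $\pi$ from its last position, then in both cases
\begin{equation}\label{eq:prod}
p(h\pi)=\Delta(h)\,p(\pi).
\end{equation}

\head{Values}
A \emph{strategy} for Player~$i$ chooses a move after each history that
ends in a non-terminal position of $V_i$. Strategies $\sigma$ of Player~0
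and $\rho$ of Player~1 produce a play $\pi_{\sigma,\rho}(v)$ from $v$. The
\emph{lower} and \emph{upper values} are
\[
\lval\G(v)=\sup_\sigma\inf_\rho\,p(\pi_{\sigma,\rho}(v)),\qquad
\uval\G(v)=\inf_\rho\sup_\sigma\,p(\pi_{\sigma,\rho}(v)).
\]
Clearly $\lval\G\le\uval\G$. The game is \emph{determined at $v$} if the
two agree at $v$, and we then write $\val\G(v)$. It is \emph{determined}
if it is determined at every position.

\head{Thresholds}
The letter $t$ always denotes a number in $(0,\infty)$. To prove
$\lval\G(v)\ge x$, it suffices to show for each $t<x$ that Player~0 can
force an outcome above $t$ from $v$. Symmetrically, $\uval\G(v)\le x$
holds if for each $t>x$ Player~1 can force an outcome below $t$. The next
lemma is the converse, and it takes the place of all error estimates.

\begin{lemma}\label{lem:cont}
Let $\Delta\in(0,\infty)$. If $\Delta\cdot\lval\G(v)>t$, then Player~0
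has a strategy all of whose plays $\pi$ from $v$ satisfy
$\Delta\cdot p(\pi)>t$. If $\Delta\cdot\uval\G(v)<t$, then Player~1 has a
strategy all of whose plays $\pi$ from $v$ satisfy $\Delta\cdot p(\pi)<t$.
\end{lemma}

\begin{proof}
A supremum that exceeds $t/\Delta$ has a term that exceeds $t/\Delta$.
The second claim is symmetric.
\end{proof}

\begin{example}
Strictness matters. If Player~0 chooses among terminal positions with
payoffs $1-1/k$ for $k\ge1$, then the value is $1$. She can exceed every
$t<1$, but she cannot obtain $1$.
\end{example}

\begin{lemma}\label{lem:step}
If $\G$ is determined at all successors of a non-terminal position $v$,
then it is determined at $v$, with value
$\sup_{w\in vE}\delta(v,w)\val\G(w)$ if $v\in V_0$, and
$\inf_{w\in vE}\delta(v,w)\val\G(w)$ if $v\in V_1$.
\end{lemma}

\begin{proof}
Let $x$ be the claimed value and $t<x$. The inequality
$\delta(v,w)\val\G(w)>t$ holds for some successor $w$ if $v\in V_0$, and
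for all of them if $v\in V_1$. So Player~0 can ensure it in the first
move, and then force an outcome above $t$ by Lemma~\ref{lem:cont} and
\eqref{eq:prod}. Thus $\lval\G(v)\ge x$, and symmetrically
$\uval\G(v)\le x$.
\end{proof}

\subsection{Model Checking Games}

We use the games of \cite{FGK08}, extended to formulae with free
variables.

\begin{definition}
The game $\MC[\K,\phi,\eps]$ is given as follows.

\head{Positions}
There is a position $(\psi,s)$ for each subformula $\psi$ of $\phi$ and
each $s\in S$. It belongs to Player~1 if the top operator of $\psi$ is
$\land$, $\Box$ or $\nu$, and to Player~0 otherwise. There are two further
positions, $(0)$ and $(\infty)$.

\head{Payoffs}
The positions $(0)$ and $(\infty)$ are terminal, with payoffs $0$ and
$\infty$. If $\psi$ is an atom or a free variable of $\phi$, then
$(\psi,s)$ is terminal with payoff $\sem{\psi}_\eps(s)$.

\head{Moves and discounts}
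From $(\psi\lor\theta,s)$ and $(\psi\land\theta,s)$ there are moves to
$(\psi,s)$ and $(\theta,s)$. From $(d\cdot\psi,s)$ there is a move to
$(\psi,s)$ with discount $d$. From $(\Diamond\psi,s)$ and $(\Box\psi,s)$
there is a move to $(\psi,s')$ for each $s'\in sT$, with discount
$\delta_S(s,s')$ and $1/\delta_S(s,s')$, respectively. If $sT=\emptyset$,
they lead instead to $(0)$ and $(\infty)$, respectively. For a subformula
$\eta X.\psi$, the only move from $(\eta X.\psi,s)$ and from $(X,s)$ goes
to $(\psi,s)$. All unspecified discounts are $1$.

\head{Priorities}
Each bound variable $X$ is given a number $\Omega(X)$ such that
\begin{enumerate}
\item[(P1)] $\Omega(X)$ is even if and only if $X$ is bound by $\nu$, and
\item[(P2)] $\Omega(Z)\le\Omega(Y)$ whenever a bound variable $Z$ of
$\phi$ occurs free in a subformula $\eta Y.\theta$.
\end{enumerate}
The positions $(X,s)$ have priority $\Omega(X)$. All other positions have
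a common priority that is at least as large as every $\Omega(X)$.
\end{definition}

The usual assignment by alternation levels \cite{Graedel07}, which is the
one taken in \cite{FGK08}, satisfies (P1) and (P2). We allow any such
assignment, and subformulae inherit it. For a formula without free
variables, $\eps$ is irrelevant and the following is the main theorem of
\cite{FGK08}.

\begin{theorem}\label{thm:main}
For every quantitative transition system $\K$, every formula $\phi$ of
\Qmu{} and every interpretation $\eps$, the game $\MC[\K,\phi,\eps]$ is
determined, and for all $s\in S$,
\[
\val\MC[\K,\phi,\eps](\phi,s)=\sem{\phi}_\eps(s).
\]
\end{theorem}

\subsection{Stopping Quantitative Parity Games}

The core of the proof concerns games alone. It compares a game with the
games obtained by ending each play at its first visit to a given set.

\begin{definition}
A set $U$ of positions of $\G$ is a set of \emph{checkpoints} if each
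$u\in U$ has exactly one successor $u^+$, and $\delta(u,u^+)=1$. For
$f:U\to[0,\infty]$, the \emph{stopped game} $\G[f]$ arises from $\G$ by
making each $u\in U$ terminal, with payoff $f(u)$.
\end{definition}

A play that avoids $U$ has the same outcome in $\G$ and in $\G[f]$. The
lower and upper values of $\G[f]$ are monotone in $f$, since all outcomes
are.

\subsubsection*{The Strategy of Player 0}
Suppose that Player~0 profits from passing checkpoints infinitely often.
Then she can afford to start afresh at each of them.

\begin{lemma}\label{lem:restart}
Assume that every play of $\G$ that visits $U$ infinitely often has
outcome $\infty$, and that $g(u)\le\lval\G[g](u^+)$ for all $u\in U$. Then
$\lval\G[g]\le\lval\G$.
\end{lemma}

\begin{proof}
Let $t<\lval\G[g](v)$. Player~0 plays $\G$ from $v$ in rounds. At the
beginning of each round, the history $h$ and its last position $w$ will
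satisfy
\begin{equation}\label{eq:inv}
\Delta(h)\cdot\lval\G[g](w)>t.
\end{equation}
This is true at the start. In each round she follows a strategy for
$\G[g]$ from $w$, given by Lemma~\ref{lem:cont}, so that the round is a
play $\pi$ of $\G[g]$ with $\Delta(h)\,p(\pi)>t$.

If $\pi$ avoids $U$, then the whole play has outcome above $t$ by
\eqref{eq:prod}. Otherwise $\pi$ ends in some $u\in U$. Let $h'$ be the
whole history after the move to $u^+$. Then
\[
\Delta(h')\cdot\lval\G[g](u^+)\ \ge\ \Delta(h')\,g(u)\ =\ \Delta(h)\,p(\pi)\ >\ t,
\]
so \eqref{eq:inv} holds for $h'$ and the next round begins. A play with
infinitely many rounds has outcome $\infty$. Hence every outcome is above
$t$.
\end{proof}

\subsubsection*{The Strategy of Player 1}
Player~1 cannot afford to restart for ever. We therefore choose as the
payoff of a checkpoint the bound that he can guarantee from there in $\G$
itself. Then one change of strategy is enough.

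\begin{lemma}\label{lem:switch}
Let $f(u)=\uval\G(u^+)$ for $u\in U$. Then $\uval\G\le\uval\G[f]$.
\end{lemma}

\begin{proof}
Let $t>\uval\G[f](v)$. Player~1 begins with a strategy that forces an
outcome below $t$ from $v$ in $\G[f]$. If the play avoids $U$, he is done.
Otherwise let $u$ be its first checkpoint and $h$ the history up to $u^+$.
Then $\Delta(h)\cdot\uval\G(u^+)=\Delta(h)f(u)<t$. By
Lemma~\ref{lem:cont} and \eqref{eq:prod}, he can continue in $\G$ so that
the outcome is below $t$.
\end{proof}

The Knaster--Tarski Theorem now closes the gap between the two players.

\begin{proposition}\label{prop:fix}
Let $U$ be a set of checkpoints of $\G$ such that every $\G[f]$ is
determined, and define a monotone operator $F$ on $[0,\infty]^U$ by
$F(f)(u)=\val\G[f](u^+)$.
\begin{enumerate}
\item If all plays that visit $U$ infinitely often have outcome $\infty$,
then $\G$ is determined and $\val\G=\val\G[\nu F]$.
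\item If all these plays have outcome $0$, then $\G$ is determined and
$\val\G=\val\G[\mu F]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $f(u)=\uval\G(u^+)$. Lemma~\ref{lem:switch} gives
$\uval\G\le\val\G[f]$. At the positions $u^+$ this says $f\le F(f)$, so
$f\le\nu F$ by Proposition~\ref{prop:kt}. Since $\nu F$ is a fixed point
of $F$, Lemma~\ref{lem:restart} applies with $g=\nu F$. Therefore
\[
\uval\G\ \le\ \val\G[f]\ \le\ \val\G[\nu F]\ \le\ \lval\G\ \le\ \uval\G .
\]

(2) The proofs of the two lemmas use only \eqref{eq:prod} and
Lemma~\ref{lem:cont}, so they remain valid when the players are exchanged
and the order of $[0,\infty]$ is reversed. Now Player~1 restarts and
Player~0 changes strategy once. For $f(u)=\lval\G(u^+)$ we obtain
$F(f)\le f$, and hence
$\lval\G\ge\val\G[f]\ge\val\G[\mu F]\ge\uval\G$.
\end{proof}

\subsection{From Stopped Games to Formulae}

To apply Proposition~\ref{prop:fix} we need the standard fact that the
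outermost variable decides every play in which it recurs.

\begin{lemma}\label{lem:prio}
A play of $\MC[\K,\eta X.\psi,\eps]$ that visits $\{X\}\times S$
infinitely often has outcome $\infty$ if $\eta=\nu$, and $0$ if
$\eta=\mu$.
\end{lemma}

\begin{proof}
By (P1), it suffices to show that the play meets no bound variable $Y$
with $\Omega(Y)<\Omega(X)$. Otherwise, take such a $Y$ whose binding
formula $\eta'Y.\theta$ is longest. After meeting $Y$, the play stays
among the subformulae of $\eta'Y.\theta$ until it meets a variable $Z$
that is free in $\eta'Y.\theta$. This does happen, because the play
returns to $X$, which is not bound in $\eta'Y.\theta$. As the play is
infinite, $Z$ is bound in $\eta X.\psi$. Its binding formula properly
contains $\eta'Y.\theta$, and $\Omega(Z)\le\Omega(Y)$ by (P2). This
contradicts the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
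We argue by induction on $\phi$, for all $\eps$ at once. Write
$\G=\MC[\K,\phi,\eps]$. If $\phi$ is an atom or a variable, all positions
are terminal and the claim holds by definition.

Let the top operator of $\phi$ be $\lor$, $\land$, $\Diamond$, $\Box$ or
$d\cdot{}$. Every move from $(\phi,s)$ enters the game of an immediate
subformula, which the play cannot leave, and these games contain all
remaining positions. The induction hypothesis and Lemma~\ref{lem:step}
show that $\G$ is determined, and that its value at $(\phi,s)$ is given by
the clause defining $\sem{\phi}_\eps(s)$. The same argument covers
$\eta X.\psi$ when $X$ does not occur in $\psi$.

Finally, let $\phi=\eta X.\psi$, where $X$ occurs in $\psi$. Take the
checkpoints $U=\{X\}\times S$, and identify $U$ with $S$. The stopped game
$\G[f]$ is $\MC[\K,\psi,\eps[X\leftarrow f]]$ together with the positions
$(\phi,s)$, which have no incoming moves and lead to $(\psi,s)$. By the
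induction hypothesis and Lemma~\ref{lem:step}, it is determined and
\[
\val\G[f](\phi,s)=\val\G[f](\psi,s)=\sem{\psi}_{\eps[X\leftarrow f]}(s).
\]
Since $(X,s)^+=(\psi,s)$, the operator $F$ of Proposition~\ref{prop:fix}
is $f\mapsto\sem{\psi}_{\eps[X\leftarrow f]}$, and so
$\eta F=\sem{\phi}_\eps$. By Lemma~\ref{lem:prio} the proposition applies.
Thus $\G$ is determined, and
\[
\val\G(\phi,s)=\val\G[\eta F](\phi,s)=F(\eta F)(s)=\sem{\phi}_\eps(s).
\qedhere
\]
\end{proof}

\section{Determinacy and Definability of Game Values}

Fischer, Gr\"adel and Kaiser also show that every quantitative parity game
is determined, and that its value is defined by a quantitative version of
Walukiewicz's formula \cite{Walukiewicz02}. We did not need these results
above, but both follow from Proposition~\ref{prop:fix} by a single
induction.

Let $\G$ have priorities in $\{0,\dots,n-1\}$. As in \cite{FGK08}, let
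$\Q_\G$ be the transition system on $(V,E)$ with discount $\delta(v,w)$
for $v\in V_0$ and $1/\delta(v,w)$ for $v\in V_1$, and with four
predicates. The predicates $V_0$ and $V_1$ are $\infty$ on the respective
set and $0$ elsewhere. The predicate $\Lambda$ is the payoff at terminal
positions and $0$ elsewhere. The predicate $\Omega$ is $n$ at terminal
positions and the priority elsewhere. A predicate $P$ used as a formula
stands for $|P-0|$.

The least solution of $y=\max(2y,x)$ is $0$ for $x=0$ and $\infty$ for
$x>0$. Hence the formula $R_j=\lnot\mu Y.(2\cdot Y\lor|\Omega-j|)$ has
value $\infty$ at the non-terminal positions of priority $j$, and $0$
elsewhere. Let $\eta_j$ be $\nu$ for even $j$ and $\mu$ for odd $j$, and
put
\[
\psi_n=\Lambda\lor\bigvee_{j<n}\bigl((V_0\land R_j\land\Diamond X_j)\lor
(V_1\land R_j\land\Box X_j)\bigr),\qquad
\psi_j=\eta_jX_j.\psi_{j+1},\qquad \Win_n=\psi_0 .
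\]

\begin{theorem}
Every quantitative parity game $\G$ with priorities in $\{0,\dots,n-1\}$
is determined, and $\val\G$ is the value of $\Win_n$ in $\Q_\G$.
\end{theorem}

\begin{proof}
For $j<n$ add a set $U_j=\{j\}\times V$ of new positions of priority $j$,
where $(j,w)$ has a single move, to $w$, with discount $1$. Redirect each
move $(v,w)$ of $\G$ to $(\Omega(v),w)$, keeping its discount, and then
give all old positions priority $n$. Call the resulting game $\HH$. From
positions in $V$, its strategies, plays and outcomes correspond to those
of $\G$. Each $U_j$ is a set of checkpoints, which we identify with $V$.

For $j\le n$ and $f_0,\dots,f_{j-1}:V\to[0,\infty]$, let $\HH_j$ be the
game $\HH$ stopped at $U_0,\dots,U_{j-1}$ with these payoffs. We show by
downward induction on $j$ that $\HH_j$ is determined, and that its value
on $V$ is that of $\psi_j$ when each $X_i$, $i<j$, is interpreted by
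$f_i$. The case $j=0$ is the theorem.

In $\HH_n$ every move leads to a terminal position. By
Lemma~\ref{lem:step}, the value at a non-terminal $v$ of priority $i$ in
$\G$ is the supremum (if $v\in V_0$) or the infimum (if $v\in V_1$) of
$\delta(v,w)f_i(w)$ over $w\in vE$. At a terminal $v$ it is $\lambda(v)$.
This is the value of $\psi_n$.

Let $j<n$. In $\HH_j$ all positions of priority below $j$ are terminal. So
a play that visits $U_j$ infinitely often has outcome $\infty$ if $j$ is
even, and $0$ if $j$ is odd. Stopping $\HH_j$ at $U_j$ with payoff $f_j$
gives $\HH_{j+1}$. By the induction hypothesis,
Proposition~\ref{prop:fix} applies, and its operator $F$ maps $f_j$ to the
value of $\psi_{j+1}$. Hence $\HH_j$ is determined, and its value on $V$
is $F(\eta_jF)=\eta_jF$, which is the value of $\psi_j$.
\end{proof}

\section{Conclusions and Future Work}

Both directions of the correspondence between \Qmu{} and quantitative
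parity games reduce to one statement: the value of a game is given by an
extremal fixed point of the values of its stopped games. Once the players
aim at strict thresholds, infinite branching and unbounded discounts need
no special treatment.

The restarting strategy of Lemma~\ref{lem:restart} keeps every single play
above the threshold. In stochastic games only the expected outcome can be
controlled, so our argument does not cover the probabilistic theorem of
\cite{Mio12}. It would be interesting to know whether that theorem admits
an equally short proof.

\end{document}
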